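\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Optimal discrepancy bounds for automorphic $L$-functions]
{Optimal discrepancy bounds for weighted families of automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the values $\log L(s,f)$ for primitive forms of weight two and prime level $q$ with a random Euler product.
The forms may be weighted in any way that satisfies an asymptotic trace formula and a size condition.
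For every $s=\sigma+it$ with $\sigma>1/2$, we bound the discrepancy by a multiple of $\Delta=(\log q)^{-1}\sum_{p\le\log q}p^{-\sigma}\log p$.
This improves the bounds of Cogdell--Michel and Mine for $\sigma\ge1$, and we show that it is best possible in this class of weights at every $s$.
We then prove that the discrepancy is at most $\Delta^{3/2+o(1)}$ at a typical point $s$, and that the exponent $3/2$ is also best possible.
In the strip $1/2<\sigma<1$, this replaces $(\log q)^{-\sigma}$ by $(\log q)^{-3\sigma/2+o(1)}$ at typical points.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec1}
By a theorem of Bohr--Jessen \cite{BJ}, the values $\log\zeta(\sigma+it)$ with $|t|\le T$ have a limiting distribution as $T\to\infty$ for each $\sigma>1/2$.
The limit is the law of the logarithm of a random Euler product.
The speed of convergence is measured by the discrepancy, which is the largest difference between the masses that the two distributions give to a rectangle.
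Lamzouri--Lester--Radziwi{\l\l} \cite{LLR} bounded it by $O((\log T)^{-\sigma})$ for $1/2<\sigma<1$.

Mine \cite{Mine} developed the corresponding theory for $L$-functions of cusp forms in the level aspect.
Here the model is built from a sequence $\Theta=(\Theta_p)$ of independent random variables with values in $[0,\pi]$, and is given by
\begin{equation}\label{eqModel}
\log L(s,\Theta)=\sum_p\sum_{m\ge1}\frac{2\cos(m\Theta_p)}{mp^{ms}}.
\end{equation}
Our aim is to find the best discrepancy bound that holds in this setting, first at a prescribed point $s$ and then at a typical one.

\subsection{The discrepancies of automorphic $L$-functions}\label{sec1.1}
For a prime $q$, let $B_2(q)$ be the set of primitive cusp forms of weight $2$ for $\Gamma_0(q)$.
We normalize $L(s,f)=\sum_n a(n,f)n^{-s}$ so that its critical line is $\RE s=1/2$.
For $p\ne q$ we have $a(p^m,f)=U_m(\cos\theta_p(f))$, where $\theta_p(f)\in[0,\pi]$ and $U_m(\cos\theta)=\sin((m+1)\theta)/\sin\theta$.
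For any sequence of angles $\theta=(\theta_p)$, put $a(n,\theta)=\prod_{p^m\|n}U_m(\cos\theta_p)$.

Let $\omega_q$ be a non-negative function on $B_2(q)$ for each large prime $q$.
We call the pair $(\Theta,\omega_q)$ \emph{admissible} if there are constants $\alpha,\beta>0$ and $A\ge0$ such that
\begin{gather}
\sum_{f\in B_2(q)}\omega_q(f)a(n,f)=\E[a(n,\Theta)]+O(n^\alpha q^{-\beta})\qquad(q\nmid n),\label{eqTrace}\\
\omega_q(f)\ll q^{-1}(\log q)^A.\label{eqSize}
\end{gather}
We shall see that \eqref{eqModel} then converges almost surely for $\RE s>1/2$.

\begin{example}\label{exa}
The following two pairs are admissible by the Petersson and Eichler--Selberg trace formulas; see \cite[Example 1.2]{Mine}.
We call them the \emph{standard pairs}.
\begin{itemize}
\item[(1)] The weight is $\omega_q(f)=(4\pi\langle f,f\rangle)^{-1}$, and each $\Theta_p$ has the Sato--Tate density $\frac2\pi\sin^2\theta$.
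This weight is $\gg q^{-1}(\log q)^{-3}$ by \cite[(1.17)]{CM}.
\item[(2)] The weight is $\omega_q(f)=1/\#B_2(q)$, and $\Theta_p$ has the Plancherel density
$\frac2\pi\sin^2\theta\cdot(1+p^{-1})(1-2p^{-1}\cos2\theta+p^{-2})^{-1}$.
\end{itemize}
\end{example}

Let $s=\sigma+it$ with $\sigma>1/2$, and let $B_2'(q,s)$ be the set of $f$ such that $L(\,\cdot\,,f)$ has no zero on the half-line $s+[0,\infty)$.
For these $f$, we define $\log L(s,f)$ by continuation along that half-line.
The discrepancy is
\[
D_s(q,\Theta,\omega_q)=\sup_{\cR}\Bigg|\sum_{f\in B_2'(q,s)}\omega_q(f)1_{\cR}(\log L(s,f))-\mathbb{P}(\log L(s,\Theta)\in\cR)\Bigg|,
\]
where $\cR$ ranges over closed axis-parallel rectangles.
If $s$ is real, this is a supremum over intervals.
Mine \cite[Theorem 1.4]{Mine} proved that
\begin{equation}\label{eqMine}
D_s(q,\Theta,\omega_q)\ll
\begin{cases}
(\log q)^{-1}\log\log q&(\sigma>1),\\
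(\log q)^{-1}\log\log q\,\log\log\log q&(\sigma=1),\\
(\log q)^{-\sigma}&(1/2<\sigma<1)
\end{cases}
\end{equation}
for admissible pairs satisfying two more conditions: $\E[\cos^2\Theta_p]\gg1$, and $\E[a(n,\Theta)]=0$ for all non-squares $n$.

Our results are expressed through the single quantity
\[
\Delta_\sigma(q)=\frac1{\log q}\sum_{p\le\log q}\frac{\log p}{p^\sigma}\asymp_\sigma
\begin{cases}
(\log q)^{-1}&(\sigma>1),\\
(\log q)^{-1}\log\log q&(\sigma=1),\\
(\log q)^{-\sigma}&(1/2<\sigma<1).
\end{cases}
\]
The first one removes both extra conditions and sharpens \eqref{eqMine} for all $\sigma\ge1$.

\begin{theorem}\label{thmUB}
For every admissible pair and every $s=\sigma+it$ with $\sigma>1/2$, we have
\[
D_s(q,\Theta,\omega_q)\ll\Delta_\sigma(q).
\]
The bound is uniform on any compact subset of the half-plane $\sigma>1/2$ that is either contained in $\mathbb{R}$ or disjoint from $\mathbb{R}$.
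\end{theorem}

This is the exact order at every point.
The examples that show it use the standard models, so they satisfy all the hypotheses of \cite{Mine}.

\begin{theorem}\label{thmLB}
Let $(\Theta,\omega_q)$ be a standard pair.
Fix $s=\sigma+it$ with $\sigma>1/2$, and fix $0<\epsilon\le1/2$.
\begin{itemize}
\item[(i)] There is an admissible pair $(\Theta,\omega_q')$ with $|\omega_q'/\omega_q-1|\le\epsilon$ such that
\begin{equation}\label{eqLB}
D_s(q,\Theta,\omega'_q)\gg\Delta_\sigma(q)\quad\text{for all large primes $q$}.
\end{equation}
\item[(ii)] In the case of Example \ref{exa} $(2)$, there are subsets of $B_2(q)$ of size at least $(1-\epsilon)\#B_2(q)$ whose uniform probability weights $\omega_q'$ form an admissible pair with $\Theta$ and satisfy \eqref{eqLB}.
\end{itemize}
\end{theorem}

The weight in Theorem \ref{thmLB} depends on $s$.
This is unavoidable, because every given weight satisfies a much stronger bound at most points.

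\begin{theorem}\label{thmAV}
Let $(\Theta,\omega_q)$ be admissible, and let $K$ be a compact subset of the half-plane $\sigma>1/2$ that is disjoint from $\mathbb{R}$.
Then
\[
\iint_K\frac{D_s(q,\Theta,\omega_q)^2}{\Delta_\sigma(q)^3}\,d\sigma\,dt\ll(\log\log q)^6.
\]
\end{theorem}

Divide by $q(\log\log q)^8$ and sum over large primes $q$.
The sum of the right-hand sides converges, which gives the following statement for a fixed point.
It applies in particular to the two standard pairs.

\begin{corollary}\label{corAE}
Let $(\Theta,\omega_q)$ be admissible.
For almost every $s\in\mathbb{C}$ with $\sigma>1/2$, we have
\[
D_s(q,\Theta,\omega_q)\le\Delta_\sigma(q)^{3/2}(\log\log q)^4=(\log q)^{-\frac32\min\{\sigma,1\}+o(1)}
\]
for all primes $q$ outside a set whose sum of reciprocals is finite.
\end{corollary}

The exponent $3/2$ in Theorem \ref{thmAV} cannot be increased, even if a set of points of measure $o(1)$ is discarded.

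\begin{theorem}\label{thmAVLB}
Let $(\Theta,\omega_q)$ be a standard pair, and let the set $K$ of Theorem \ref{thmAV} be a disc.
There is an admissible pair $(\Theta,\omega_q')$ with $|\omega_q'/\omega_q-1|\le1/2$ such that, for every large prime $q$,
\[
D_s(q,\Theta,\omega_q')\gg\Delta_\sigma(q)^{3/2}(\log\log q)^{-4}
\]
on a subset of $K$ of area $\gg1$.
\end{theorem}

All of these results are unconditional.
The lower bounds concern the class of admissible weights, and we do not determine the true discrepancy of the standard pairs themselves.
In particular, we do not improve $(\log q)^{-\sigma}$ for them at a prescribed point with $1/2<\sigma<1$.
By Theorem \ref{thmLB}, such an improvement requires more information on the weight than \eqref{eqTrace} and \eqref{eqSize} with unspecified exponents.

\subsection{Notes on related results}\label{sec1.2}
For the harmonic weight at $s=1$, the bound \eqref{eqMine} is due to Cogdell--Michel \cite[Corollary 1.16]{CM}.
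Golubeva \cite{Gol} obtained a weaker bound there for the uniform weight.
Later work in the level aspect treats large deviations \cite{Mine2} and limit theorems for symmetric powers \cite{LMMU}; we know of no earlier improvement of \eqref{eqMine}.
For $\sigma>1$, Theorem \ref{thmUB} reaches the rate $1/\log q$ that Murty--Sinha \cite{MS} proved for a single Hecke eigenvalue.
For quadratic Dirichlet $L$-functions of conductor up to $X$, Dong--Feng--Wang \cite{DFW} recently obtained the bound $(\log X\log\log X)^{-\sigma}$ for $1/2<\sigma\le1$ under the Generalized Riemann Hypothesis.

The passage to a Dirichlet polynomial, the Taylor expansion at the large primes and the use of Fourier inversion follow \cite{LLR,Mine}.
At the small primes we keep the product structure and truncate by Rankin's method; a weighted truncation in the same spirit is used in \cite{DFW}.
Theorem \ref{thmAV} rests on the Hal\'asz--Montgomery method \cite{Mon}, with $s$ playing the role of the direction in projection theorems such as \cite{Kau}.
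The lower bounds use the classical duality between matching moments and approximating by polynomials, which is also a standard tool in the study of bounded independence \cite{Baz}.
They further use Bonami's tensor argument \cite{Bon} and a random construction of Salem--Zygmund type \cite{SZ}.

\vspace{\baselineskip}

Section \ref{sec2} states three key propositions and proves the first.
The other two are proved in Section \ref{sec3}, and the theorems are deduced in Section \ref{sec4}.

\section{Key propositions}\label{sec2}
We fix an admissible pair and a compact set $K$ as in Theorem \ref{thmUB}.
Constants may depend on these data, and $q$ is always large.
The letters $c$ and $C$ denote positive constants that may change from line to line.
Choose $0<\eta\le1/10$ with $\sigma\ge1/2+3\eta$ on $K$, and put
\[
y=\log q,\qquad \ell=\frac{y}{\log y},\qquad B=\frac5\eta,\qquad Y=y^B,\qquad R_\sigma=\frac1{\Delta_\sigma(q)}.
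\]
The definition of $\Delta_\sigma(q)$ and the prime number theorem give
\begin{equation}\label{eqR}
y^{1/2}\ll R_\sigma\ll y,\qquad R_\sigma\le2y^\sigma,\qquad 0\le\frac{d}{d\sigma}\log R_\sigma\le\log y.
\end{equation}
For a function $g$ of the angles $\theta_p$ with $p<q$, we write
\[
\E_q[g]=\sum_{f\in B_2(q)}\omega_q(f)g(\theta(f)),\qquad \E[g]=\E[g(\Theta)].
\]
Let $\cV(N)$ be the complex span of the functions $a(n,\theta)$ with $n\le N$.
It is also spanned by the monomials $\prod_{p^m\|n}(\cos\theta_p)^m$ with $n\le N$, so $\cV(N)\cV(N')\subset\cV(NN')$.
We work with the following functions of $\theta$:
\[
F(s)=\sum_{p^m\le Y}\frac{2\cos(m\theta_p)}{mp^{ms}},\qquad X_s=\RE F(s),\qquad G_{z,s}=\exp\big(i\RE(zF(s))\big).
\]
Thus $\E[G_{u-iv,s}]$ is the characteristic function of $F(s)$ at $(u,v)$.

The first proposition says that the functions $G_{z,s}$ are almost orthogonal in the model as $z$ and $s$ vary.

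\begin{proposition}\label{propDecay}
Let $s,s'\in K$ satisfy $|s-s'|\le1/\log y$.
Let $z,z'\in\mathbb{C}$, and suppose that they are real if $K\subset\mathbb{R}$.
If $\rho=|z-z'|+|z'||s-s'|\le y^3$, then
\[
\E\big[G_{z,s}\overline{G_{z',s'}}\big]\ll(1+\rho)^{-4}.
\]
In particular, $\E[G_{z,s}]\ll(1+|z|)^{-4}$ for such $z$ with $|z|\le y^3$.
\end{proposition}

The second compares the family with the model at frequencies up to a multiple of $R_\sigma$.

\begin{proposition}\label{propComp}
There are constants $\delta,\kappa,c\in(0,1)$ with the following property.
Let $s\in K$, and let $\Phi=\sum_{p^m\le Y}r(p^m)\cos(m\theta_p)$ have real coefficients with $|r(n)|\le\kappa R_\sigma n^{-\sigma}$.
Then
\[
\E_q[e^{i\Phi}Q]=\E[e^{i\Phi}Q]+O(e^{-c\ell})
\]
for all $Q\in\cV(q^\delta)$ with $\|Q\|_\infty\le q^\delta$ and $\E[|Q|^2]\le1$.
In particular,
\begin{equation}\label{eqComp}
\E_q[G_{z,s}]=\E[G_{z,s}]+O(e^{-c\ell})\qquad(|z|\le\kappa R_\sigma/2).
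\end{equation}
\end{proposition}

Put $u_s=\kappa R_\sigma/8$.
The third proposition shows that, after a cutoff, an oscillation of frequency $u_s$ is nearly orthogonal to all sufficiently short polynomials.

\begin{proposition}\label{propOrth}
Suppose that the pair is standard.
There are constants $c_0,\delta_1,c>0$ and, for $s\in K$, functions $\chi_s$ of $\theta$ with $0\le\chi_s\le1$ and $\E_q[\chi_s]\ge c_0$, such that
\[
\big|\E_q[e^{iuX_s}\chi_sP]\big|\le e^{-c\ell}\,\E_q[|P|]
\]
for all $P\in\cV(q^{\delta_1})$ and all real $u$ with $u_s\le|u|\le2u_s$.
\end{proposition}

\subsection{Consequences of admissibility}

\begin{lemma}\label{lemTransfer}
Let $\gamma=\min\{\beta/(\alpha+3),1/2\}$.
For $P\in\cV(q^\gamma)$ we have
\[
\E_q[P]=\E[P]+O(q^{-2\gamma}\|P\|_\infty).
\]
\end{lemma}

\begin{proof}
The functions $a(n,\theta)$ are orthonormal for the product of the Sato--Tate measures.
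Hence the coefficients of $P$ are bounded by $\|P\|_\infty$.
Now sum \eqref{eqTrace} over $n\le q^\gamma$.
\end{proof}

The next lemma takes the place of the two extra conditions in \cite{Mine}.

\begin{lemma}\label{lemModel}
Put $\mathfrak a(n)=\E[a(n,\Theta)]$.
Then $\sum_{n\le x}\mathfrak a(n)^2\ll(\log x)^{A+3}$ for $x\ge2$.
Moreover, $\Var(2\cos\Theta_p)\ge1/2$ for all but $O((\log x)^{A+3})$ primes $p\le x$.
\end{lemma}

\begin{proof}
We may suppose that $x$ is large.
Call the sum $S$, and let $P=\sum_{n\le x}\mathfrak a(n)a(n,\theta)$, so that $\|P\|_\infty\le x^3$.
Let $\gamma'$ be the smaller of the constants $\gamma$ for our pair and for the harmonic pair.
In this proof only, take a prime $q\in[x^{3/\gamma'},2x^{3/\gamma'}]$.
By Lemma \ref{lemTransfer}, the harmonic average of $P^2$ is $S+O(1)$.
By \eqref{eqSize} and the lower bound for the harmonic weight, it follows that $\E_q[P^2]\ll(\log q)^{A+3}(S+1)$.
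Therefore
\[
S=\E[P]=\E_q[P]+O(1)\ll(\log x)^{(A+3)/2}(S+1)^{1/2},
\]
which is the first assertion.
The second follows from $\Var(2\cos\Theta_p)=1+\mathfrak a(p^2)-\mathfrak a(p)^2$.
\end{proof}

\begin{lemma}\label{lemTrunc}
The following statements hold uniformly for $s\in K$.
\begin{itemize}
\item[(i)] The series \eqref{eqModel} converges almost surely, and $|\log L(s,\Theta)-F(s)|\le y^{-2}$ outside an event of probability $O(y^{-2})$.
\item[(ii)] Outside a set of forms of total weight $O(y^{-2})$, we have $f\in B_2'(q,s)$ and $|\log L(s,f)-F(s)|\le y^{-2}$, where $F(s)$ is evaluated at $\theta(f)$.
\item[(iii)] The means of $|F(s)|^2$ and $|F'(s)|^2$ under $\E$ and $\E_q$ are bounded.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the terms of \eqref{eqModel} with $p^m>Y$.
Those with $m\ge2$ contribute $O(Y^{-2\eta})$.
Those with $m=1$ are independent, with total variance $O(Y^{-6\eta})$.
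Their means satisfy $\sum_{p>Y}|\mathfrak a(p)|p^{-\sigma}\ll Y^{-2\eta}$, by Lemma \ref{lemModel} and the Cauchy--Schwarz inequality on dyadic ranges.
Kolmogorov's convergence theorem and Chebyshev's inequality give (i).
The same decomposition of the terms with $p^m\le Y$, with or without a factor $\log p^m$, gives (iii) for $\E$.
Lemma \ref{lemTransfer} transfers it to $\E_q$.

For (ii) we argue as in \cite[Lemma 2.8]{Mine}.
By Kowalski--Michel \cite[Theorem 4]{KM}, the total number of zeros of the functions $L(w,f)$, $f\in B_2(q)$, with $\RE w\ge1/2+\eta$ and $|\IM w|\le T$ is $O(T^Cq^{1-c\eta}\log q)$ for $T\ge1$.
Take $T=3Y$.
By \eqref{eqSize}, the forms having such a zero have total weight $O(q^{-c})$.
For the other forms, the Borel--Carath\'eodory theorem gives $\log L(w,f)\ll y$ for $\RE w\ge1/2+2\eta$ and $|\IM w|\le2Y$.
Perron's formula gives
\[
F(s)=\frac1{2\pi i}\int_{1/2-iY}^{1/2+iY}\log L(s+w,f)Y^w\frac{dw}w+O(Y^{-1/2}\log Y).
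\]
Moving the line to $\RE w=-\eta$, we get $F(s)-\log L(s,f)\ll yY^{-\eta}\log Y\ll y^{-3}$.
\end{proof}

\subsection{Proof of Proposition \ref{propDecay}}
We may suppose that $\rho$ is large.
Put $h=s-s'$ and $g(\lambda)=z-z'e^{h\lambda}$.
The expectation to be estimated is $\prod_p\E[e^{i\xi_p}]$, where
\[
\xi_p=\sum_{m:\,p^m\le Y}\frac{2\cos(m\Theta_p)}m\RE\big(p^{-ms}g(m\log p)\big).
\]
For $1\le\lambda\le\log Y$ we have $|h|\lambda\le B$.
Hence $g(\lambda)=z-z'+O(\lambda|z'h|)\ll\rho\lambda$ and $|g'(\lambda)|\asymp|z'h|$.
Define $N$ by $\rho N^{-\sigma}=N^{-1/4}$, so that $N\le y^{12}$, and let $\lambda_0=\log N$.
Then
\[
H:=|g(\lambda_0)|+|g'(\lambda_0)|\gg\rho/\log N,
\]
and $g(\lambda_0+x)=g(\lambda_0)+xg'(\lambda_0)+O(|h|H)$ for $0\le x\le1$.

For $t\ne0$, the expression $\max_{0\le x\le1}|\RE(e^{-itx}(a+bx))|$ is a norm on the real vector space of pairs $(a,b)\in\mathbb{C}^2$, and it is continuous in $t$.
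For $t=0$ it is a norm on $\mathbb{R}^2$.
By compactness, $|\RE(e^{-it\lambda}g(\lambda))|\gg H$ at some point of $[\lambda_0,\lambda_0+1]$.
The derivative of $e^{-it\lambda}g(\lambda)$ is $O(H)$ on this interval, so the lower bound persists on a subinterval of length $\gg1$.

By the prime number theorem and Lemma \ref{lemModel}, there are $\gg N/\log N$ primes with $\log p$ in that subinterval and $\Var(2\cos\Theta_p)\ge1/2$.
For these primes the terms of $\xi_p$ with $m\ge2$ contribute $O(\rho N^{-2\sigma}\log N)$.
Consequently
\[
|\xi_p|\ll N^{-1/4}\log N,\qquad \Var\xi_p\gg N^{-1/2}(\log N)^{-2}.
\]
If $|\xi|\le1$ and $\xi'$ is an independent copy of $\xi$, then $|\E[e^{i\xi}]|^2=\E[\cos(\xi-\xi')]\le1-\frac23\Var\xi$.
The product is therefore at most $\exp(-cN^{1/2}(\log N)^{-3})\ll\rho^{-4}$ in absolute value.
\qed

\section{Twisted complex moments}\label{sec3}

\subsection{Proof of Proposition \ref{propComp}}
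Let $\delta=\gamma/3$.
In this proof the implied constants are independent of $\kappa$ until it is fixed.
Write $\Phi=\sum_p\phi_p(\theta_p)=\Phi_1+\Phi_2$, where $\Phi_1$ contains the primes $p\le y$.
Put $r_p=\kappa R_\sigma p^{-\sigma}$.
Then
\[
|r(p^m)|\le r_p2^{-(m-1)/2},\qquad r_p\le2\kappa(y/p)^\sigma.
\]

We first approximate $e^{i\Phi_1}$ uniformly.
Since $e^{1/4}<\sqrt2$, we have $|\IM\phi_p(\theta)|\le Cr_p|\IM\theta|$ for $|\IM\theta|\le1/4$.
A shift of the contour shows that the $m$-th Fourier coefficient of $e^{i\phi_p}$ is bounded by $e^{(Cr_p-|m|)\tau}$ for any $0\le\tau\le1/4$.
Consider the submultiplicative norm
\[
\|g\|_{(p)}=\sum_{m\in\mathbb{Z}}|\hat g(m)|e^{|m|\tau_p},\qquad \tau_p=\frac{\log p}{8\log y}\le\frac18.
\]
If $r_p\ge1$, the choice $\tau=\tau_p+1/(8r_p)$ gives $\|e^{i\phi_p}\|_{(p)}\ll r_pe^{Cr_p\tau_p}$.
If $r_p<1$, we use $\|e^{i\phi_p}\|_{(p)}\le\exp\|\phi_p\|_{(p)}\le e^{Cr_p}$.
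In both cases
\[
\log\|e^{i\phi_p}\|_{(p)}\le C\big(r_p^{1/(2\sigma)}+r_p\tau_p\big).
\]
We have $\sum_{p\le y}r_p^{1/(2\sigma)}\ll\kappa^{1/(2\sigma)}\ell$, while $\sum_{p\le y}r_p\tau_p=\kappa\ell/8$ by the definition of $R_\sigma$.
Multiplying the Fourier series, we find for small $\kappa$ that
\[
e^{i\Phi_1}=\sum_nb(n)\prod_{p^m\|n}\cos(m\theta_p),\qquad \sum_n|b(n)|n^{1/(8\log y)}\le e^{\delta\ell/16}.
\]
Let $P_1\in\cV(q^\delta)$ be the sum of the terms with $n\le q^\delta$.
Then $\|e^{i\Phi_1}-P_1\|_\infty\le e^{-\delta\ell/16}$.

Next put $\Psi=\Phi_2-\E[\Phi_2]$ and $k=\lfloor\delta\ell/B\rfloor$.
We have $\Psi\in\cV(Y)$, $\|\Psi\|_\infty\le Y$ and $Y^k\le q^\delta$.
In the model, $\Psi$ is a sum of independent centered variables of size $O(r_p)$, and $\sum_{p>y}r_p^2\ll\kappa^2\ell$.
Hoeffding's inequality gives $\E[\Psi^{2k}]\le(C\kappa^2k\ell)^k$.
By Lemma \ref{lemTransfer}, $\E_q[\Psi^{2k}]\le(C\kappa^2k\ell)^k+1$.
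The polynomial
\[
P_2=e^{i\E[\Phi_2]}\sum_{j<k}\frac{(i\Psi)^j}{j!}\in\cV(q^\delta)
\]
satisfies $\|P_2\|_\infty\ll q^\delta$ and $|e^{i\Phi_2}-P_2|\le(e|\Psi|/k)^k$.
If $\kappa$ is small enough, this error has mean square $O(e^{-k})$ under both $\E$ and $\E_q$.

We now fix $\kappa$.
The function $e^{i\Phi}-P_1P_2$ has mean square $O(e^{-c\ell})$ under both averages.
Lemma \ref{lemTransfer} gives $\E_q[|Q|^2]\ll1$.
By the Cauchy--Schwarz inequality, we may therefore replace $e^{i\Phi}Q$ by $P_1P_2Q$ on both sides of the desired formula.
Since $P_1P_2Q\in\cV(q^\gamma)$ is $O(q^{2\delta})$, Lemma \ref{lemTransfer} completes the proof.
\qed

\subsection{Norms of short polynomials}
For the rest of this section the pair is standard.

\begin{lemma}\label{lemNorm}
Let $\epsilon>0$, and let $\delta_1>0$ be sufficiently small in terms of $\epsilon$.
Suppose that $P\in\cV(q^{\delta_1})$ and $\E[|P|^2]=1$.
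\begin{itemize}
\item[(i)] We have $\|P\|_\infty\le q^{2\delta_1}$ and $\E_q[|P|]\ge e^{-\epsilon\ell}$.
\item[(ii)] For $p\le y$, let $\tilde\theta_p$ be a continuous complex function of $\theta_p$ with $|\IM\tilde\theta_p|\le\log p/\log y$.
Put $\tilde\theta_p=\theta_p$ for $p>y$.
Then $\E[|P(\tilde\theta)|]\le e^{\epsilon\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_{p,0}=1,e_{p,1},\ldots$ be the orthonormal polynomials in $\cos\theta$ for the law of $\Theta_p$.
This law is comparable to the Sato--Tate measure, uniformly in $p$.
Expanding $e_{p,m}$ in the polynomials $U_j(\cos\theta)$ and using the maximum principle, we get
\begin{equation}\label{eqONB}
|e_{p,m}(\theta)|\le(m+1)^{C_1}e^{m|\IM\theta|}
\end{equation}
with an absolute constant $C_1$.
Put $e_n=\prod_{p^m\|n}e_{p,m}(\theta_p)$ and $N=q^{\delta_1}$.
Then $P=\sum_{n\le N}b_ne_n$ with $\sum|b_n|^2=1$.
The divisor function satisfies $d(n)\le e^{2\delta_1\ell}$ for $n\le N$, so the bound for $\|P\|_\infty$ follows.

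If $b$ is a constant and $g$ has mean zero, expansion of the fourth power gives $\E[|b+g|^4]\le(|b|^2+4\|g\|_\infty^2)^2$.
By \eqref{eqONB} and the Cauchy--Schwarz inequality, any complex numbers $w_m$ therefore satisfy
\[
\E\Big[\Big|\sum_mw_me_{p,m}\Big|^4\Big]^{1/2}\le\sum_m(m+1)^{2C_1+4}|w_m|^2.
\]
Apply this to one prime at a time, using Minkowski's inequality in the remaining variables.
The result is
\[
\E[|P|^4]^{1/2}\le\sum_nd(n)^{2C_1+4}|b_n|^2\le e^{\epsilon\ell/2}
\]
for small $\delta_1$.
Lemma \ref{lemTransfer} then gives $\E_q[|P|^2]=1+o(1)$ and $\E_q[|P|^4]\le2e^{\epsilon\ell}$.
H\"older's inequality $\E_q[|P|]\ge\E_q[|P|^2]^{3/2}\E_q[|P|^4]^{-1/2}$ completes the proof of (i).

Let $\mathcal S$ be the set of $n\le N$ with no prime factor exceeding $y$.
Write $P=\sum_{n\in\mathcal S}e_nP_n$, where $P_n$ depends only on the primes $p>y$ and $\E[|P_n|^2]\le1$.
By \eqref{eqONB},
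\[
\E[|P(\tilde\theta)|]\le\sum_{n\in\mathcal S}d(n)^{C_1}n^{1/\log y}\le e^{(2C_1+1)\delta_1\ell}\,\#\mathcal S.
\]
For any fixed $b\ge1$, Rankin's method gives
\[
\#\mathcal S\le N^{b/\log y}\prod_{p\le y}(1-p^{-b/\log y})^{-1}\le\exp\big((b\delta_1+Ce^{-b/2}+o(1))\ell\big),
\]
where we split the product at $\sqrt y$.
Taking $b$ large and then $\delta_1$ small proves (ii).
\end{proof}

\subsection{Proof of Proposition \ref{propOrth}}
We shall move the contour of integration in the direction of the gradient of $X_s$.
The cutoff suppresses the region where this gradient is small.
Write $X_s=\sum_px_p(\theta_p)$, and for $p\le y$ put
\[
v_p(\theta)=p^\sigma x_p'(\theta)=-2\sum_{m:\,p^m\le Y}p^{-(m-1)\sigma}\cos(mt\log p)\sin(m\theta).
\]
The function $v_p$ and its first two derivatives are uniformly bounded for $|\IM\theta|\le1/4$.
On $[0,\pi]$ we have $|v_p(\theta)|\le C_0\sin\theta$ with an absolute constant $C_0\ge1$.
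Hence the polynomial
\begin{equation}\label{eqW}
W_s=\frac{R_\sigma}{C_0^2y}\sum_{p\le y}\frac{\log p}{p^\sigma}v_p(\theta_p)^2\in\cV(Y^2)
\end{equation}
takes its values in $[0,1]$.
By the Cauchy--Schwarz inequality,
\[
\E[v_p^2]\gg\Big(\int_0^\pi v_p(\theta)\sin\theta\,d\theta\Big)^2=\pi^2\cos^2(t\log p).
\]
The prime number theorem gives $\sum_{x/2<p\le x}\cos^2(t\log p)\log p\gg x$ for $x\ge x_0(K)$.
Summing over dyadic ranges, we obtain $\E[W_s]\ge3c_0$ for some constant $c_0>0$.

Let $\tau>0$ be a small constant.
Until it is fixed, the implied constants are independent of it.
Put $k=\lfloor\kappa\tau\ell/16\rfloor$ and
\begin{equation}\label{eqChi}
\chi_s=S_k(W_s),\qquad S_k(w)=\sum_{c_0k\le j\le k}\binom kjw^j(1-w)^{k-j}.
\end{equation}
For $w\in[0,1]$, the number $S_k(w)$ is a tail probability of a binomial variable with mean $kw$.
Thus $0\le S_k(w)\le1$ and $S_k(w)\ge w-c_0$.
For small $\tau$ we have $\chi_s\in\cV(q^{\delta/2})$, so Lemma \ref{lemTransfer} gives $\E_q[\chi_s]\ge c_0$.
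For $w\in[0,1]$ and complex $w'$ we also have
\begin{equation}\label{eqBinom}
|S_k(w')|\le2^{-c_0k}(2|w'|+|1-w'|)^k\le2^{-c_0k}e^{k(w+3|w'-w|)}.
\end{equation}

By conjugation and scaling we may assume that $u>0$ and $\E[|P|^2]=1$.
In the integral $\E[e^{iuX_s}\chi_sP]$, replace the segment $[0,\pi]$ for each $p\le y$ by the path
\[
\tilde\theta_p=\theta_p+ih_p,\qquad h_p=\tau\frac{\log p}{\log y}v_p(\theta_p).
\]
The endpoints do not move, and the integrand and the densities are holomorphic for $|\IM\theta_p|\le1/4$.
So the integral is unchanged.

Taylor's formula gives
\[
\IM x_p(\tilde\theta_p)=p^{-\sigma}\big(h_pv_p(\theta_p)+O(|h_p|^3)\big)\ge\tfrac12p^{-\sigma}h_pv_p(\theta_p).
\]
Since $u\ge\kappa R_\sigma/8$, it follows that $|e^{iuX_s(\tilde\theta)}|\le e^{-kW_s(\theta)}$.
Moreover $W_s(\tilde\theta)=W_s(\theta)+O(\tau)$.
By \eqref{eqBinom}, we conclude that
\[
\big|e^{iuX_s(\tilde\theta)}\chi_s(\tilde\theta)\big|\le2^{-c_0k}e^{O(\tau^2\ell)}
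\]
on the whole contour.

It remains to control the measure.
We have $|d\tilde\theta_p|=(1+O(\tau^2))\,d\theta_p$ and
\[
|\sin\tilde\theta_p|^2=\sin^2\theta_p+\sinh^2h_p=(1+O(\tau^2))\sin^2\theta_p.
\]
The extra factor in the Plancherel density has a logarithm that is holomorphic and uniformly bounded for $|\IM\theta|\le1/4$, and real on the real axis.
So its modulus also changes by a factor $1+O(\tau^2)$.
As there are $O(\ell)$ primes $p\le y$, we obtain
\[
\big|\E[e^{iuX_s}\chi_sP]\big|\le2^{-c_0k}e^{O(\tau^2\ell)}\E[|P(\tilde\theta)|]\le e^{-c_1\ell}\,\E[|P(\tilde\theta)|]
\]
with $c_1>0$, on fixing $\tau$ sufficiently small.

Now apply Lemma \ref{lemNorm}, and Proposition \ref{propComp} with $Q=\chi_sP$.
For small $\delta_1$ they give
\[
\big|\E_q[e^{iuX_s}\chi_sP]\big|\ll\big(e^{-c\ell}+e^{-(c_1-\epsilon)\ell}\big)e^{\epsilon\ell}\,\E_q[|P|].
\]
The constants $c$ and $c_1$ do not depend on $\epsilon$ or $\delta_1$, so a small choice of $\epsilon$ finishes the proof.
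\qed

\section{Completion of the proofs}\label{sec4}

\subsection{Proof of Theorem \ref{thmUB}}
We use the following form of Esseen's smoothing inequality.

\begin{lemma}\label{lemSmooth}
Let $\mu,\nu$ be finite positive measures on $[-Y,Y]^2$, and let $T\ge1$.
Put $m(u)=\min\{Y,1/|u|\}$ and
\[
I_T(\mu)=\frac1T\int_{-T}^T\big(|\hat\mu(u,0)|+|\hat\mu(0,u)|\big)\,du.
\]
Every horizontal or vertical strip of width $1/T$ has $\mu$-measure $O(I_T(\mu))$, and
\[
\sup_{\cR}|\mu(\cR)-\nu(\cR)|\ll\iint_{[-T,T]^2}|\hat\mu-\hat\nu|\,m(u)m(v)\,du\,dv+I_T(\mu)+I_T(\nu).
\]
The analogous statements hold on the line, with the second variable omitted.
\end{lemma}

\begin{proof}
Let $w$ be the probability density proportional to $(\sin(x/4)/x)^4$, and put $w_T(x)=Tw(Tx)$.
The function $J=w*(1+|x|)^{-3}$ is $\gg(1+|x|)^{-3}$, and $\hat J$ is bounded and supported in $[-1,1]$.
Fourier inversion therefore gives
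\begin{equation}\label{eqStrip}
\int(1+T|x-a|)^{-3}\,d\mu\ll I_T(\mu)
\end{equation}
for either coordinate $x$ and any real $a$.
This proves the first assertion.

For an interval $I=[a,b]\subset[-Y,Y]$, we have
\[
|1_I(x)-(1_I*w_T)(x)|\ll(1+T|x-a|)^{-3}+(1+T|x-b|)^{-3}.
\]
By \eqref{eqStrip}, smoothing both sides of a rectangle in this way costs $O(I_T(\mu)+I_T(\nu))$.
The Fourier transform of $1_I*w_T$ is $O(m(u))$ and is supported in $[-T,T]$, so the second assertion follows by inversion.
\end{proof}

Let $\mu_s$ and $\nu_s$ be the distributions of $F(s)$ under $\E_q$ and $\E$, and put $D_s^*=\sup_{\cR}|\mu_s(\cR)-\nu_s(\cR)|$.
If $K\subset\mathbb{R}$, we regard them as measures on the line and use intervals throughout.
Proposition \ref{propDecay} gives $I_T(\nu_s)\ll1/T$ for $1\le T\le y^2$.
Hence moving the sides of a rectangle by $O(y^{-2})$ changes its $\nu_s$-measure by $O(y^{-2})$.
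Comparing a rectangle with its enlargement and its reduction by $y^{-2}$, we deduce from Lemma \ref{lemTrunc} that
\begin{equation}\label{eqStar}
D_s(q,\Theta,\omega_q)=D_s^*+O(y^{-2}).
\end{equation}

Apply Lemma \ref{lemSmooth} with $T=\kappa R_\sigma/4$.
By \eqref{eqComp}, the double integral is $O(e^{-c\ell}(\log y)^2)$, and
\begin{equation}\label{eqConc}
I_T(\mu_s)\ll I_T(\nu_s)+e^{-c\ell}\ll1/R_\sigma.
\end{equation}
Thus $D_s^*\ll1/R_\sigma$, and the theorem follows from \eqref{eqStar}.
\qed

\subsection{Proof of Theorem \ref{thmLB}}
We turn approximate orthogonality into exact orthogonality by duality.

\begin{lemma}\label{lemDual}
Let the pair be standard.
Suppose that for each large $q$ a function $H:B_2(q)\to[-1,1]$ satisfies $|\E_q[HP]|\le e^{-c\ell}\E_q[|P|]$ for all $P\in\cV(q^{\delta_1})$.
Then there is a real function $h$ with $|h-H|\le e^{-c\ell}$ and $\E_q[hP]=0$ for all these $P$.
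For $0<\epsilon\le1$, the weights $\omega_q'=(1+\epsilon h/4)\omega_q$ form an admissible pair with $\Theta$.
\end{lemma}

\begin{proof}
The functional $P\mapsto\E_q[HP]$ has norm at most $e^{-c\ell}$ on the subspace of the real space $L^1(B_2(q),\omega_q)$ given by the real elements of $\cV(q^{\delta_1})$.
By the Hahn--Banach theorem it equals $P\mapsto\E_q[H_1P]$ for a real function $H_1$ with $|H_1|\le e^{-c\ell}$.
Take $h=H-H_1$.

The weights $\omega_q'$ are positive and satisfy \eqref{eqSize}.
For $n\le q^{\delta_1}$, the left-hand side of \eqref{eqTrace} is the same for $\omega_q'$ as for $\omega_q$.
For larger $n$, both this sum and $\E[a(n,\Theta)]$ are $O(d(n))=O(nq^{-\delta_1/2})$.
Hence \eqref{eqTrace} holds with the exponents $\max\{\alpha,1\}$ and $\min\{\beta,\delta_1/2\}$.
\end{proof}

Take $K=\{s\}$.
Since $\E_q[\chi_s]\ge c_0$, one of the functions $g(x)=\cos(u_sx)$ and $g(x)=\sin(u_sx)$ satisfies $\E_q[\chi_sg(X_s)^2]\ge c_0/2$.
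By Proposition \ref{propOrth}, Lemma \ref{lemDual} applies to $H=\chi_sg(X_s)$.
Write $\E_q'$ for the average with the resulting weight $\omega_q'$, and $D_s^{*\prime}$ for the corresponding quantity $D_s^*$.
By \eqref{eqComp},
\begin{equation}\label{eqBias}
\E_q'[g(X_s)]-\E[g(X_s)]=\frac\epsilon4\E_q[\chi_sg(X_s)^2]+o(1)\ge\frac{\epsilon c_0}8+o(1).
\end{equation}
On the other hand, the range $|X_s|>M$ contributes $O(M^{-2})$ to the left-hand side, by Lemma \ref{lemTrunc} (iii) and $\omega_q'\le2\omega_q$.
Integration by parts shows that the range $|X_s|\le M$ contributes at most $(1+2Mu_s)D_s^{*\prime}$.
Taking $M$ to be a large constant gives $D_s^{*\prime}\gg1/u_s\asymp\Delta_\sigma(q)$.
Formula \eqref{eqStar} for the pair $(\Theta,\omega_q')$ proves (i).

For (ii), select each $f$ independently with probability $(1+\epsilon h(f)/4)/(1+\epsilon/2)$.
Since $\sum_fh(f)=0$, the expected number of selected forms is $\#B_2(q)/(1+\epsilon/2)$.
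Consider the sums over the selected forms of $g(X_s)$ and of $a(n,f)/d(n)$ for $n\le q^{\delta_1}$.
By Hoeffding's inequality, there is a selection for which all of these sums are within $q^{2/3}$ of their means.
The case $n=1$ shows that it has the required size.
Its uniform averages of $g(X_s)$ and $a(n,f)/d(n)$ differ from the $\E_q'$-averages by $O(q^{-1/3})$.
Thus the uniform weight on it is admissible, as in Lemma \ref{lemDual}.
It is at most $2\omega_q$ and satisfies \eqref{eqBias}, so the argument above applies to it.
\qed

\subsection{Proof of Theorem \ref{thmAV}}
Cover $K$ by squares from a grid of side $1/\log y$.
They lie in a fixed compact neighborhood of $K$ that avoids $\mathbb{R}$ and the line $\sigma=1/2$, and we apply the earlier results to that neighborhood.
Fix one square $S$, and let $R$ be the minimum of $R_\sigma$ on it.
By \eqref{eqR}, we have $R_\sigma\asymp R$ on $S$.
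Write $\|\cdot\|_S$ for the $L^2$-norm with respect to normalized area on $S$.
By \eqref{eqStar}, it suffices to prove that
\begin{equation}\label{eqGoal}
\|D_s^*\|_S\ll R^{-3/2}(\log y)^3.
\end{equation}

Put $\varphi(z,s)=\E_q[G_{z,s}]$.
We claim that, for $\kappa R/4\le V\le y^2$ and real $v$ with $|v|\le2V$,
\begin{equation}\label{eqHalasz}
\frac1V\int_{V\le|u|\le2V}\|\varphi(u+iv,s)\|_S^2\,du\ll R^{-3}(\log y)^2,
\end{equation}
and that the same holds with $v+iu$ in place of $u+iv$.
These frequencies may lie far beyond the range of \eqref{eqComp}.
However, differences of nearby frequencies are still covered by Proposition \ref{propComp}.

Let $\epsilon>0$ be a small constant.
Partition the domain of $(u,s)$ into boxes $\mathcal B=I\times S'$.
Here $I$ is an interval of length $\asymp\epsilon R$, and $S'$ is a square of side $\asymp\epsilon R/(V\log y)$.
Let $(u,s)$ and $(u',s')$ lie in one box, and put $z=u+iv$ and $z'=u'+iv$.
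For $n\le Y$ we have
\[
|zn^{-s}-z'n^{-s'}|\le n^{-\sigma}\big(|u-u'|+|z'||n^{s-s'}-1|\big)\ll\epsilon Rn^{-\sigma}.
\]
If $\epsilon$ is small enough, Propositions \ref{propComp} and \ref{propDecay} therefore give
\[
\E_q\big[G_{z,s}\overline{G_{z',s'}}\big]\ll(1+|u-u'|+V|s-s'|)^{-4}+e^{-c\ell}.
\]
The integral of the right-hand side over $(u',s')\in\mathcal B$ is $O(V^{-2})$.
Let
\[
J=\int_{\mathcal B}|\varphi(z,s)|^2=\E_q\Big[\int_{\mathcal B}\overline{\varphi(z,s)}\,G_{z,s}\Big].
\]
By the Cauchy--Schwarz inequality and $2ab\le a^2+b^2$,
\[
J^2\ll\int_{\mathcal B}\int_{\mathcal B}|\varphi(z,s)||\varphi(z',s')|\,\big|\E_q\big[G_{z,s}\overline{G_{z',s'}}\big]\big|\ll V^{-2}J.
\]
Thus $J\ll V^{-2}$.
The volume of $\mathcal B$ is $\asymp R^3(V\log y)^{-2}$, so the mean of $|\varphi|^2$ on each box is $O(R^{-3}(\log y)^2)$.
This proves \eqref{eqHalasz}, and the proof for $v+iu$ is identical.

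Now apply Lemma \ref{lemSmooth} with $T=y^2$, noting that $\int_{-2T}^{2T}m(v)\,dv\ll\log y$.
Where $\max\{|u|,|v|\}\le\kappa R/4$, we have $\hat\mu_s-\hat\nu_s\ll e^{-c\ell}$.
Elsewhere $\hat\nu_s\ll R^{-4}$.
Both contributions are acceptable for \eqref{eqGoal}.
To treat $\hat\mu_s$ in the latter region, we cover it by $O(\log y)$ dyadic pieces $V\le|u|\le2V$, $|v|\le2V$, and their reflections in the diagonal.
By \eqref{eqHalasz} and the inequalities of Minkowski and Cauchy--Schwarz, each piece contributes
\[
\ll\int_{|v|\le2V}m(v)\,R^{-3/2}\log y\,dv\ll R^{-3/2}(\log y)^2
\]
to $\|D_s^*\|_S$.
Finally, $I_T(\nu_s)\ll y^{-2}$, and the same decomposition with $v=0$ gives $\|I_T(\mu_s)\|_S\ll y^{-2}+R^{-3/2}\log y$.
This proves \eqref{eqGoal}.
\qed

\subsection{Proof of Theorem \ref{thmAVLB}}
We superpose many perturbations of the kind used for Theorem \ref{thmLB}, each concentrated on a short range of values.
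Choose points $s_j$ such that, with $u_j=u_{s_j}$, the discs $|s-s_j|\le1/u_j$ are disjoint subsets of $K$ and $\sum_ju_j^{-2}\asymp1$.
By \eqref{eqR}, this is achieved by taking a suitable grid in each square of side $1/\log y$ of a tiling inside $K$.
There are $O(y^2)$ points.

Fix a real Schwartz function $\psi$ with $\int\psi^2=1$ whose Fourier transform is supported in $1\le|\xi|\le2$.
Let $M$ be a large constant.
Choose signs $\varepsilon_j=\pm1$ and numbers $x_j\in[-M,M]$ uniformly and independently at random, and put
\[
g_j(x)=\psi(u_j(x-x_j)),\qquad Z=\sum_j\varepsilon_ju_j^{-1/2}\chi_{s_j}\,g_j(X_{s_j}).
\]
In Steps 1 and 2, probability refers to these choices.

\emph{Step 1: with probability $1-o(1)$, we have $\|Z\|_\infty\le(\log y)^4$.}
For fixed $\theta$, the summands of $Z$ are independent, centered and bounded, with variances $O(u_j^{-2})$.
So $e^{\pm Z(\theta)}$ has bounded mean, and $|Z(\theta)|>\frac12(\log y)^4$ has probability $O(\exp(-\frac12(\log y)^4))$.

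It is enough to test a small number of values of $\theta$.
As functions of $(\sigma,t)$, both $X_s$ and $W_s/R_\sigma$ are linear combinations of exponentials $e^{a\sigma+ibt}$ with $|a|,|b|\le2\log Y$; see \eqref{eqW}.
The absolute values of their coefficients sum to at most $y^{C}$.
They are therefore within $y^{-10}$ of their Taylor polynomials of degree $O(\log y)$ on $K$.
These polynomials have $O((\log y)^2)$ coefficients, and the coefficients and monomials are at most $y^C$ in size.
By rounding the coefficients, we partition the set of all $\theta$ into $\exp(O((\log y)^3))$ classes, on each of which $X_s$ and $W_s$ vary by $O(y^{-9})$ for every $s\in K$.
The polynomial in \eqref{eqChi} satisfies $|S_k'|\le k$ on $[0,1]$, so $Z$ varies by $o(1)$ on each class.
A union bound over one representative of each class completes this step.

\emph{Step 2: there is a constant $\epsilon\in(0,1)$ such that, for each $j$ and each $s$ with $|s-s_j|\le\epsilon/u_j$, we have}
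\begin{equation}\label{eqDiag}
\big|\E_q[Zg_j(X_s)]\big|\gg u_j^{-3/2}
\end{equation}
\emph{with probability $\gg1$.}
Put
\[
\Lambda(x)=u_j\,\E_q\big[\chi_{s_j}\psi(u_j(X_{s_j}-x))\psi(u_j(X_s-x))\big].
\]
By \eqref{eqConc} and Lemma \ref{lemSmooth}, the forms with $X_{s_j}$ in a given interval of length $1/u_j$ have weight $O(1/u_j)$.
Hence $\Lambda(x)\ll1$.
Lemma \ref{lemTrunc} (iii) gives
\[
\int_{\mathbb{R}}\Lambda(x)\,dx=\E_q[\chi_{s_j}]+O\big(u_j\E_q[|X_s-X_{s_j}|]\big)\ge c_0-O(\epsilon).
\]
On separating the forms with $|X_{s_j}|>M/2$, it also gives $\int_{|x|>M}|\Lambda(x)|\,dx\ll1/M$.
Fix $\epsilon$ and $M$ so that $\int_{-M}^M\Lambda(x)\,dx\ge c_0/2$.
Since $\Lambda$ is bounded, we have $\Lambda(x_j)\ge c_0/(8M)$ with probability $\gg1$.

Now $\E_q[Zg_j(X_s)]$ is the sum of $\varepsilon_ju_j^{-3/2}\Lambda(x_j)$ and a quantity that does not involve $\varepsilon_j$.
For at least one of the two values of $\varepsilon_j$, its modulus is at least $u_j^{-3/2}|\Lambda(x_j)|$.
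This proves \eqref{eqDiag} with probability $\gg1$.

\emph{Step 3: construction of the weight.}
By Fubini's theorem, the set of $s$ satisfying \eqref{eqDiag} has expected area $\gg1$.
As it lies in $K$, its area is $\gg1$ with probability $\gg1$.
Fix an outcome for which this and the conclusion of Step 1 both hold.

By Fourier inversion of $\psi$ and Proposition \ref{propOrth}, we have $\E_q[ZP]\ll y^2e^{-c\ell}\E_q[|P|]$ for $P\in\cV(q^{\delta_1})$.
So Lemma \ref{lemDual} applies to $H=Z/(\log y)^4$ and yields an admissible weight $\omega_q'=(1+h/4)\omega_q$.
For $s$ as in Step 2, Fourier inversion and \eqref{eqComp} give
\[
\E_q'[g_j(X_s)]-\E[g_j(X_s)]=\frac{\E_q[Zg_j(X_s)]}{4(\log y)^4}+O(e^{-c\ell}).
\]
The left-hand side is $O(D_s^{*\prime})$, since the total variation of $g_j$ is bounded.
Hence $D_s^{*\prime}\gg\Delta_\sigma(q)^{3/2}(\log y)^{-4}$ wherever \eqref{eqDiag} holds.
The error $O(y^{-2})$ in \eqref{eqStar} is of smaller order, and the theorem follows.
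\qed

\begin{thebibliography}{99}

\bibitem{Baz}
L.~M.~J. Bazzi, \emph{Polylogarithmic independence can fool DNF formulas}, SIAM J. Comput. \textbf{38} (2009), 2220--2272.

\bibitem{BJ}
H.~Bohr and B.~Jessen, \emph{\"Uber die Werteverteilung der Riemannschen Zetafunktion}, Acta Math. \textbf{54} (1930), 1--35; \textbf{58} (1932), 1--55.

\bibitem{Bon}
A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem{CM}
J.~Cogdell and P.~Michel, \emph{On the complex moments of symmetric power $L$-functions at $s=1$}, Int. Math. Res. Not. (2004), no.~31, 1561--1617.

\bibitem{DFW}
Z.~Dong, B.~Feng, and R.~Wang, \emph{On the distribution of $L(\sigma,\chi_d)$ and $L(\sigma,\chi_p)$}, arXiv:2612.34299.

\bibitem{Gol}
E.~P. Golubeva, \emph{Distribution of the values of Hecke $L$-functions at the point 1}, Zap. Nauchn. Sem. POMI \textbf{314} (2004), 15--32.

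\bibitem{Kau}
R.~Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

\bibitem{KM}
E.~Kowalski and P.~Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. \textbf{100} (1999), 503--542.

\bibitem{LLR}
Y.~Lamzouri, S.~Lester, and M.~Radziwi{\l\l}, \emph{Discrepancy bounds for the distribution of the Riemann zeta-function and applications}, J. Anal. Math. \textbf{139} (2019), 453--494.

\bibitem{LMMU}
P.~Lebacque, K.~Matsumoto, M.~Mine, and Y.~Umegaki, \emph{On the value-distribution of the logarithms of symmetric power $L$-functions in the level aspect}, arXiv:2209.11918.

\bibitem{Mine}
M.~Mine, \emph{Probability density functions attached to random Euler products for automorphic $L$-functions}, arXiv:2011.07504.

\bibitem{Mine2}
M.~Mine, \emph{Large deviations for values of $L$-functions attached to cusp forms in the level aspect}, arXiv:2105.05570.

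\bibitem{Mon}
H.~L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math., vol.~227, Springer, 1971.

\bibitem{MS}
M.~R. Murty and K.~Sinha, \emph{Effective equidistribution of eigenvalues of Hecke operators}, J. Number Theory \textbf{129} (2009), 681--714.

\bibitem{SZ}
R.~Salem and A.~Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. \textbf{91} (1954), 245--301.

\end{thebibliography}

\end{document}
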